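\documentclass[reqno,10pt]{amsart}

\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{bbl}{Borell--Brascamp--Lieb inequality}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{note}{Note}

\newcommand{\R}{{\mathbb{R}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Gr\"unbaum's inequality for sections]{A short proof of Gr\"unbaum's inequality for sections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the inequality
\begin{align*}
\frac{\int_0^\infty f(s\theta)\,ds}{\int_{-\infty}^\infty f(s\theta)\,ds}
\geq\left(\frac{\gamma+1}{\gamma n+\gamma+1}\right)^{\frac{\gamma+1}{\gamma}}
\end{align*}
of Myroshnychenko, Stephen, and Zhang, together with all its cases of equality. Here $\theta$ is a unit vector, $\gamma>0$, and $f$ is an integrable $\gamma$-concave function on $\R^n$ whose centroid is the origin. The proof consists of Jensen's inequality for a concave power of $x\mapsto\int_0^\infty f(x+s\theta)\,ds$, followed by one integration by parts. The sharp inequalities for $k$-dimensional sections of functions and of convex bodies follow by taking marginals.
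\end{abstract}

\maketitle

\section{Introduction}

A hyperplane through the centroid of a convex body leaves a definite share of the volume on each side. Let $K\subset\R^n$ be a {\it convex body}, that is, a compact convex set with interior points, and suppose that its {\it centroid} $g(K):=\vol_n(K)^{-1}\int_K x\,dx$ is the origin $o$. For $\theta\in S^{n-1}$ write $\theta^+:=\{x:\langle x,\theta\rangle\geq0\}$. Gr\"unbaum \cite{G} proved that
\begin{align}\label{Grunbaum}
\frac{\vol_n(K\cap\theta^+)}{\vol_n(K)}\geq\left(\frac{n}{n+1}\right)^n ,
\end{align}
and suitable cones attain this bound.

Fradelizi, Meyer, and Yaskin \cite{FMY} asked for the corresponding bound inside a $k$-dimensional subspace $E$ containing $\theta$. The difficulty is that $o$ need not be the centroid of $K\cap E$. Stephen and Zhang \cite{SZ} settled the analogous question for projections. Meyer, Nazarov, Ryabogin, and Yaskin \cite{MNRY} found the sharp constant $e^{-n}$ for restrictions of log-concave functions to lines. Myroshnychenko, Stephen, and Zhang \cite{MSZ} then answered the question by proving
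\begin{align}\label{sections}
\frac{\vol_k(K\cap E\cap\theta^+)}{\vol_k(K\cap E)}\geq\left(\frac{k}{n+1}\right)^k .
\end{align}
They deduced (\ref{sections}) from their main theorem on restrictions of $\gamma$-concave functions to lines, which is Theorem \ref{main} below.

The proof in \cite{MSZ}, modelled on \cite{MNRY}, deforms $f$ into an extremal function. Each slice is replaced by a $\gamma$-affine slice of a carefully chosen height, the support is replaced by a cone, and the cone is sheared. The motion of the centroid and the case of equality have to be followed through these changes. We know of no other proof in the literature.

Our proof leaves $f$ unchanged. Put $q=1+1/\gamma$, and consider the two concave functions
\begin{align*}
u(x)=\left(\int_0^\infty f(x+s\theta)\,ds\right)^{1/q},\qquad
m(y)=\left(\int_{-\infty}^\infty f(y+s\theta)\,ds\right)^{1/q},
\end{align*}
where $x$ ranges over the interior of the support of $f$, and $y$ over the projection of this set onto $\theta^\perp$. The whole argument is the chain
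\begin{align}\label{chain}
u(o)\ \geq\ \frac{\int uf}{\int f}\ =\ \frac{q}{q+1}\,\frac{\int m^{q+1}}{\int m^q}\ \geq\ \frac{q}{n+q}\,m(o).
\end{align}
The first step is Jensen's inequality, the second is a substitution on each line parallel to $\theta$, and the third is an integration by parts. Equality in the first step makes $u$ affine, and equality in the third makes the graph of $m$ a cone. These two facts identify the extremal functions.

The ingredients have the following history. The Borell--Brascamp--Lieb and Pr\'ekopa--Leindler inequalities are already applied to tail integrals in \cite{MSZ} and \cite{MNRY}, where they serve to construct the new slices. Estimating a concave function at the centroid through its mean is the method of Fradelizi \cite{F}. Lemma \ref{moments} is a moment inequality of a familiar kind, for which we claim no novelty; compare the proof of Fradelizi's bound for log-concave functions in \cite[Section 2.2]{BGVV}. The closest argument to ours is that of Fradelizi, Langharst, Liu, Mar\'in Sola, and Tang \cite{FLLMT}. They prove (\ref{Grunbaum}) and its versions for measures by applying Jensen's inequality to a concave transform of a distribution function of one variable; see also \cite[Section 2]{AMMY} and \cite{BOS}. For $n=1$, the first two steps of (\ref{chain}) are exactly their proof. That argument concerns halfspaces of $\R^n$, which is the case $k=n$. What we add is to use the tail integrals on all parallel lines at once, as one concave function $u$ of $n$ variables, and to compute its mean exactly in terms of $m$. The general bound for concave functions in \cite[Section 2]{AMMY} would give only $u(o)\geq m(o)/(n+q)$, without the factor $q$.

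Section 2 contains the complete proof of Theorem \ref{main}. Sections 3 and 4 derive from it the statements of \cite{MSZ} about $k$-dimensional sections of functions and of convex bodies, by the same passage to a marginal as in that paper.

\section{Sections of $\gamma$-Concave Functions by Lines}

Let $\gamma\in(0,\infty]$. For $a,b>0$ and $0<\lambda<1$ put
\begin{align*}
M_\gamma^\lambda(a,b):=\big((1-\lambda)a^\gamma+\lambda b^\gamma\big)^{1/\gamma},
\end{align*}
with the conventions $M_\infty^\lambda(a,b)=\max(a,b)$ and $1/\infty=0$. We call $f:\R^n\to[0,\infty)$ {\it $\gamma$-concave} if $f((1-\lambda)x+\lambda y)\geq M_\gamma^\lambda(f(x),f(y))$ whenever $f(x)f(y)>0$ and $0<\lambda<1$. If also $0<\int f<\infty$, then the support $K_f$ is a convex body, $f$ is bounded, and $f$ is positive and continuous on $\inte K_f$. The {\it centroid} $g(f):=\int xf(x)\,dx/\int f$ then lies in $\inte K_f$. Orthogonal projection onto a subspace $V$ is written $x|V$.

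Beyond elementary properties of concave functions, we use a single classical result \cite{B,BL}; see also \cite[Theorem 10.1]{Ga}. In this section it is needed only for $j=1$, and its equality cases are never needed.

\begin{bbl}
Let $\gamma\in(0,\infty]$ and $0<\lambda<1$. Let $f_0,f_1,f_\lambda:\R^j\to[0,\infty)$ have finite positive integrals, and suppose that
\begin{align*}
f_\lambda\big((1-\lambda)s+\lambda t\big)\geq M_\gamma^\lambda\big(f_0(s),f_1(t)\big)
\quad\mbox{whenever}\quad f_0(s)f_1(t)>0 .
\end{align*}
Then, with $p=j+1/\gamma$,
\begin{align*}
\left(\int f_\lambda\right)^{1/p}\geq(1-\lambda)\left(\int f_0\right)^{1/p}+\lambda\left(\int f_1\right)^{1/p}.
\end{align*}
\end{bbl}

\begin{thm}[Myroshnychenko, Stephen, and Zhang]\label{main}
Let $\theta\in S^{n-1}$, $\gamma\in(0,\infty]$, and $q=1+1/\gamma$. If $f:\R^n\to[0,\infty)$ is $\gamma$-concave, $0<\int f<\infty$, and $g(f)=o$, then
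\begin{align}\label{main ineq}
\frac{\int_0^\infty f(s\theta)\,ds}{\int_{-\infty}^\infty f(s\theta)\,ds}\geq\left(\frac{q}{n+q}\right)^q .
\end{align}
Equality holds exactly when there are $c,r>0$, a unit vector $\xi$ with $\langle\theta,\xi\rangle>0$, and an $(n-1)$-dimensional convex body $D\subset\xi^\perp$ with $g(D)=o$, such that
\begin{itemize}
\item $K_f=\conv\big(-\frac{n}{q}\,r\theta,\ r\theta+D\big)$;
\item $f(x)=c\,\big(r\langle\theta,\xi\rangle-\langle x,\xi\rangle\big)^{1/\gamma}$ for all $x\in\inte K_f$.
\end{itemize}
Every function of this form has its centroid at $o$, so the constant is optimal.
\end{thm}

\begin{note}
For finite $\gamma$ we have $\frac{q}{n+q}=\frac{\gamma+1}{\gamma n+\gamma+1}$ and $\frac nq=\frac{n\gamma}{\gamma+1}$, so this is Theorem 1 of \cite{MSZ}. There $f$ is assumed continuous on $K_f$, in which case the formula for $f$ extends to the boundary. Allowing $\gamma=\infty$ costs nothing and is convenient in Section 4.
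\end{note}

In the rest of this section, $f$ is as in Theorem \ref{main}.

\subsection{Averaging the tail integral}

Put $\Omega:=\inte K_f$ and $P:=\Omega|\theta^\perp$. Both sets are bounded and convex, and they contain $o$ and are open in $\R^n$ and $\theta^\perp$ respectively. For $x\in\Omega$ and $y\in P$ define
\begin{align*}
u(x):=\left(\int_0^\infty f(x+s\theta)\,ds\right)^{1/q},\qquad
m(y):=\left(\int_{-\infty}^\infty f(y+s\theta)\,ds\right)^{1/q}.
\end{align*}
Inequality (\ref{main ineq}) says that $u(o)\geq\frac{q}{n+q}\,m(o)$.

The functions $u$ and $m$ are positive and concave. For $u$, take $x_0,x_1\in\Omega$ and $x_\lambda=(1-\lambda)x_0+\lambda x_1$, and apply the Borell--Brascamp--Lieb inequality to the three functions $f_i(s)=f(x_i+s\theta)\chi_{[0,\infty)}(s)$, $i\in\{0,1,\lambda\}$. For $m$, do the same without the factor $\chi_{[0,\infty)}$.

By the fundamental theorem of calculus,
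\begin{align}\label{derivative}
f=-\partial_\theta(u^q)\quad\mbox{on }\Omega .
\end{align}
Along the chord $\Omega\cap(y+\R\theta)$, traversed in the direction $\theta$, the function $u$ decreases strictly from $m(y)$ to $0$. Hence
\begin{align}\label{bijection}
x\mapsto\big(x|\theta^\perp,u(x)\big)\ \mbox{ maps $\Omega$ bijectively onto }\ H:=\{(y,t):y\in P,\ 0<t<m(y)\}.
\end{align}

\begin{lem}\label{average}
We have
\begin{align*}
u(o)\int_P m^q\geq\frac{q}{q+1}\int_P m^{q+1},
\end{align*}
and equality implies that $u$ is affine on $\Omega$.
\end{lem}

\begin{proof}
On each chord substitute $t=u(y+s\theta)$. By (\ref{derivative}) we have $f\,ds=-q\,t^{q-1}dt$, so
\begin{align*}
\int_\Omega f=\int_P m^q
\qquad\mbox{and}\qquad
\int_\Omega uf=\int_P\int_0^{m(y)}q\,t^q\,dt\,dy=\frac{q}{q+1}\int_P m^{q+1}.
\end{align*}
Since $u$ is concave, there is an affine function $\ell$ with $\ell\geq u$ on $\Omega$ and $\ell(o)=u(o)$. As $g(f)=o$,
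\begin{align*}
u(o)\int_\Omega f=\int_\Omega\ell f\geq\int_\Omega uf .
\end{align*}
Equality forces $u=\ell$ on $\Omega$, because $u$ is continuous and $f>0$ there.
\end{proof}

\subsection{Comparing two moments}

The next lemma uses only that $m$ is positive and concave on the $(n-1)$-dimensional set $P\ni o$.

\begin{lem}\label{moments}
We have
\begin{align*}
(n+q)\int_P m^{q+1}\geq(q+1)\,m(o)\int_P m^q ,
\end{align*}
and equality implies that $H$ is the interior of the cone with base $\overline P\times\{0\}$ and vertex $(o,m(o))$.
\end{lem}

\begin{proof}
If $n=1$, then $P=\{o\}$, integration over $P$ is evaluation at $o$, and both claims are trivial. Let $n\geq2$. Fix a unit vector $v\in\theta^\perp$, and put $R:=\sup\{\rho:\rho v\in P\}$ and $\varphi(\rho):=m(\rho v)$. The function $\varphi$ is concave, bounded, and locally Lipschitz on $[0,R)$, with a limit $\varphi(R-)\geq0$. Its tangent lines lie above its graph, so
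\begin{align}\label{tangent}
\rho\,\varphi'(\rho)\leq\varphi(\rho)-\varphi(0)\qquad\mbox{for almost every }\rho .
\end{align}
Therefore
\begin{align*}
\big(\rho^{n-1}\varphi^{q+1}\big)'
&=\big((n-1)\varphi^{q+1}+(q+1)\varphi^q\rho\,\varphi'\big)\rho^{n-2}\\
&\leq\big((n+q)\varphi^{q+1}-(q+1)m(o)\varphi^q\big)\rho^{n-2},
\end{align*}
and integration gives
\begin{align}\label{ray}
0\leq R^{n-1}\varphi(R-)^{q+1}\leq\int_0^R\big((n+q)\varphi^{q+1}-(q+1)m(o)\varphi^q\big)\rho^{n-2}\,d\rho .
\end{align}
Integrating over $v$ proves the inequality, by polar coordinates in $\theta^\perp$.

In the case of equality, both inequalities in (\ref{ray}) are equalities for almost every $v$. For such $v$ we have $\varphi(R-)=0$, and (\ref{tangent}) is an equality almost everywhere. The latter says that $(\varphi(\rho)-\varphi(0))/\rho$ is constant, so $\varphi(\rho)=m(o)(1-\rho/R)$. By continuity this holds for every $v$, which is the assertion about $H$.
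\end{proof}

Lemmas \ref{average} and \ref{moments} together give $u(o)\geq\frac{q}{n+q}\,m(o)$. This proves (\ref{main ineq}).

\subsection{The extremal functions}

Suppose that equality holds in (\ref{main ineq}), and hence in both lemmas. Then $u$ is affine. It is positive at $o$ and strictly decreasing in the direction $\theta$, so
\begin{align*}
u(x)=\beta\big(r\langle\theta,\xi\rangle-\langle x,\xi\rangle\big)
\end{align*}
for some $\beta,r>0$ and some unit vector $\xi$ with $\langle\theta,\xi\rangle>0$. By (\ref{derivative}), $f$ is a constant multiple of $u^{q-1}$ on $\Omega$. The map in (\ref{bijection}) is now the restriction of an affine isomorphism, and its image $H$ is an open cone. Pulling this cone back, we find that $K_f$ is a cone with base in $r\theta+\xi^\perp$ and vertex on $\R\theta$. Thus
\begin{align}\label{cone}
K_f=\conv(-a\theta,\ r\theta+D),\qquad
f(x)=c\,\big(r\langle\theta,\xi\rangle-\langle x,\xi\rangle\big)^{q-1}\ \mbox{ on }\Omega ,
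\end{align}
where $a,c>0$ and $D$ is a convex body in $\xi^\perp$.

Now take any function of the form (\ref{cone}). Write the points of $K_f$ as $x=-(1-t)a\theta+t(r\theta+w)$, with $0\leq t\leq1$ and $w\in D$. In these coordinates $f(x)\,dx$ is a multiple of $t^{n-1}(1-t)^{q-1}\,dt\,dw$. This is a beta distribution in $t$, with mean $n/(n+q)$, so
\begin{align*}
g(f)=\frac{(nr-qa)\,\theta+n\,g(D)}{n+q}.
\end{align*}
Since $\theta\notin\xi^\perp$, we have $g(f)=o$ if and only if $a=nr/q$ and $g(D)=o$. This shows that the conditions in Theorem \ref{main} are necessary, and that they imply $g(f)=o$. They are also sufficient: under them $f(s\theta)$ is a multiple of $(r-s)^{q-1}$ on $(-a,r)$ and vanishes off $[-a,r]$, so the ratio in (\ref{main ineq}) equals $\big(\frac{r}{a+r}\big)^q=\big(\frac{q}{n+q}\big)^q$. The proof of Theorem \ref{main} is complete. \qed

\section{Sections of $\gamma$-Concave Functions by Subspaces}

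From now on, $E\subset\R^n$ is a subspace of dimension $k\geq1$ and $\theta\in E\cap S^{n-1}$. We put $W:=E\cap\theta^\perp$ and $V:=W^\perp$, so that $\dim W=k-1$ and $\dim V=n-k+1$.

\begin{cor}\label{functions}
Let $\gamma\in(0,\infty]$ and $p=k+1/\gamma$. If $f:\R^n\to[0,\infty)$ is $\gamma$-concave, $0<\int f<\infty$, and $g(f)\in W$, then
\begin{align*}
\frac{\int_{E\cap\theta^+}f}{\int_E f}\geq\left(\frac{k+1/\gamma}{n+1+1/\gamma}\right)^{k+1/\gamma}.
\end{align*}
Equality is attained by $f(x)=\chi_K(x)\,(1-\langle x,\theta\rangle)^{1/\gamma}$ with
\begin{align*}
K=\conv\left(-\frac{n-k+1}{p}\,\theta+B_2^{k-1},\ \theta+B_2^{n-k}\right),
\end{align*}
where $B_2^{k-1}$ and $B_2^{n-k}$ are the unit balls of $W$ and $E^\perp$. This function has $g(f)=o$.
\end{cor}

\begin{proof}
Consider the marginal $F(y):=\int_W f(y+w)\,dw$ for $y\in V$. If $k=1$, then $F=f$. Otherwise the Borell--Brascamp--Lieb inequality on $W$ applies. In both cases $F$ is $\frac{1}{p-1}$-concave. By Fubini's theorem, $g(F)=g(f)|V=o$ and
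\begin{align*}
\frac{\int_{E\cap\theta^+}f}{\int_E f}=\frac{\int_0^\infty F(s\theta)\,ds}{\int_{-\infty}^\infty F(s\theta)\,ds}.
\end{align*}
Theorem \ref{main}, with $n-k+1$ and $p$ in place of $n$ and $q$, gives the inequality.

In the example, $K|V=\conv\big(-\frac{n-k+1}{p}\theta,\ \theta+B_2^{n-k}\big)$. The fibre of $K$ over $y\in K|V$ is a $(k-1)$-dimensional ball with radius proportional to $1-\langle y,\theta\rangle$. Hence $F$ is a multiple of $(1-\langle y,\theta\rangle)^{p-1}$ on $K|V$, and it is extremal in Theorem \ref{main}. In particular $g(f)|V=g(F)=o$, while $g(f)|W=o$ by symmetry.
\end{proof}

\section{The Case of Convex Bodies}

Taking $\gamma=\infty$ gives (\ref{sections}), and the extremal bodies can be read off from Theorem \ref{main}.

\begin{cor}\label{bodies}
If $K\subset\R^n$ is a convex body with $g(K)\in W$, then
\begin{align*}
\frac{\vol_k(K\cap E\cap\theta^+)}{\vol_k(K\cap E)}\geq\left(\frac{k}{n+1}\right)^k .
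\end{align*}
Put $\kappa:=(n-k+1)/k$. Equality holds exactly when $K=\conv(-\kappa z+D_0,\ z+D_1)$, where
\begin{itemize}
\item $z\in E$ and $\langle z,\theta\rangle>0$;
\item $D_0$ is a $(k-1)$-dimensional convex body in $W$;
\item $D_1$ is an $(n-k)$-dimensional convex body with $g(D_1)=o$, lying in a subspace $G$ with $\R^n=E\oplus G$.
\end{itemize}
\end{cor}

\begin{proof}
The inequality is Corollary \ref{functions} for $f=\chi_K$. The marginal is now $F(y)=\vol_{k-1}(K_y)$, where $K_y:=K\cap(y+W)$ and $\vol_0$ counts points. By Theorem \ref{main}, equality holds if and only if
\begin{align}\label{condition}
K|V=\conv(v,B)\qquad\mbox{and}\qquad F\big((1-t)v+tb\big)=c\,(1-t)^{k-1}
\end{align}
for all $0<t<1$ and all $b$ in the relative interior of $B$. Here $c,r>0$, $v=-\kappa r\theta$, and $B=r\theta+D$, where $D$ is a convex body with $g(D)=o$ in a hyperplane of $V$ that does not contain $\theta$.

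Suppose that $K$ has the stated form. Projection onto $V$ maps $G$ bijectively onto a hyperplane of $V$ not containing $\theta$. It follows that (\ref{condition}) holds with $r=\langle z,\theta\rangle$ and $D=D_1|V$, because the fibre of $K$ over $(1-t)v+tb$ is a translate of $(1-t)D_0$.

Conversely, assume (\ref{condition}). Since $K$ is compact, $F$ is upper semicontinuous, and so $\vol_{k-1}(K_v)\geq c$. Let $b$ lie in the relative interior of $B$, let $x\in K_b$, and let $0<t<1$. By convexity,
\begin{align*}
(1-t)K_v+tx\subset K_{(1-t)v+tb}.
\end{align*}
The set on the left has volume at least $c(1-t)^{k-1}$, which is the volume of the set on the right. Hence these compact convex sets coincide.

Put $B':=K\cap(B+W)$. The identity just proved shows that $\inte K\subset\conv(K_v,B')$, so $K=\conv(K_v,B')$. It also determines $x$ from $b$. Thus the convex set $B'$ has one-point fibres over the relative interior of $B$, and projection onto $V$ is an affine bijection from $B'$ to $B$. Let $z$ be the point of $B'$ over $r\theta$. Then $z\in E$ and $\langle z,\theta\rangle=r$, and the sets $D_0:=K_v+\kappa z$ and $D_1:=B'-z$ have the required properties.
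\end{proof}

\begin{rem}
In Lemma \ref{moments}, polar coordinates may be centred at any point $y\in P$, and then $m(y)$ takes the place of $m(o)$. So the inequalities in Theorem \ref{main} and in both corollaries remain true when the denominator is replaced by the integral over any parallel section that meets the interior of the support. For instance, if $g(K)=o$, then
\begin{align*}
\vol_k(K\cap E\cap\theta^+)\geq\left(\frac{k}{n+1}\right)^k\vol_k\big(K\cap(x+E)\big)
\qquad\mbox{for all }x\in\inte K .
\end{align*}
\end{rem}

\end{document}
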